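\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Banach space rigidity of coorbit spaces]{Coorbit Spaces of Nilpotent Lie Groups whose Banach Space Structure Determines the Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 22E25, 46B03, 46E30}
\keywords{nilpotent Lie group, coorbit space, modulation space, isomorphism of Banach spaces}

\begin{abstract}
Let $\pi$ be an irreducible representation of a simply connected nilpotent Lie group $G$ that is square-integrable modulo the center $Z$. We construct a single coorbit space of $\pi$ whose isomorphism class as a Banach space determines $G/Z$. Suppose that it is isomorphic to a coorbit space of any compactly generated group $H$, defined by a translation-invariant solid norm and a moderate weight. Then $H$ is, modulo a compact normal subgroup, a closed cocompact subgroup of $G/Z$. In particular, the space is isomorphic to such a modulation space only if $G/Z$ is abelian.
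\end{abstract}
\maketitle

\section{Introduction}

Coorbit theory \cite{FG1,FG2} attaches a Banach space $\Co_\rho Y$ to an integrable representation $\rho$ of a locally compact group $H$ and a solid function space $Y$ on $H$. The Heisenberg group produces the modulation spaces, and the affine group produces the Besov and Triebel--Lizorkin spaces. For any further group one has to ask whether the resulting spaces are new. In this paper we consider a representation $\pi$ of a nilpotent Lie group $G$ that is square-integrable modulo the center $Z$, in short $\pi\in SI(G/Z)$. The quotient $G/Z$ is the phase space of $\pi$.

Fischer, Rottensteiner and Ruzhansky \cite{FRR} showed that the coorbit spaces of the Dynin--Folland group differ from the modulation spaces. Gr\"ochenig \cite{Gr} proved that
\begin{equation}\label{eq:old}
\Co_\pi L^p(G_{5,3}/Z)\neq M^p_m(\bR^2)
\end{equation}
for $p\neq2$ and every moderate weight $m$. He also treated the group $G_{6,19}$, and he suggested that equality of coorbit spaces should force the groups $G/\ker\pi$ to be isomorphic. For wavelet coorbit spaces the analogous problem has been studied by means of coarse geometry \cite{FK,FVV}.

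There are two reasons to look for a stronger statement.

(i) These results compare subspaces of one fixed space of distributions, so they depend on how the representations are realized. For example, the $L^p$-coorbit spaces of $G_{5,3}$ and $G_{6,19}$ are different subspaces of $L^2(\bR^2)$ for $p<2$, although the representations are unitarily equivalent (Section~\ref{sec:ex}). As Banach spaces, both sides of \eqref{eq:old} are just $\ell^p$ \cite{FG2}.

(ii) For nilpotent groups the comparisons cover particular groups and Lebesgue norms. One would like to compare with all groups and all translation-invariant norms at once.

Our main result, Theorem~\ref{main}, addresses both points. For every $N=G/Z$ we construct one translation-invariant solid space $Y_N$ with the following property.
\begin{quote}\em
If $\Co_\pi Y_N$ is isomorphic, as a Banach space, to a weighted coorbit space of a compactly generated group $H$, then there is a continuous homomorphism $H\to N$ with compact kernel and closed cocompact image.
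\end{quote}
The isomorphism need not respect the Hilbert spaces or the test functions. When $H$ is the phase space of another nilpotent group, the conclusion is $H\cong N$. The space $\Co_\pi Y_N$ lies between $\bigcup_{p<2}\Co_\pi L^p$ and the Hilbert space of $\pi$, so it is close to the case $p=2$ in which all groups look alike.

The result has limits. It concerns a norm built for the purpose; by (i), no weighted $L^p$-norm can serve. It recovers $G/Z$, and we make no claim about the central extension $G/\ker\pi$. Finally, the competing norm must become left-invariant after multiplication by a moderate weight. This includes the customary examples, but not every solid norm with polynomially bounded translations.

Our starting point is the idea of \cite{Gr} that invariance properties distinguish coorbit spaces. The norm of $Y_N$ uses the coding device of Maurey and Rosenthal \cite{MR}, which Gowers and Maurey \cite{GM} used to prescribe the operators on a space. We look for large matrix coefficients of an isomorphism, as in the work on uniqueness of unconditional bases \cite{BCLT}. The combinatorial input is the $(p,q)$-theorem of Matou\v{s}ek \cite{Mat}.

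Section~\ref{sec:co} collects the facts about coorbit spaces. Section~\ref{sec:Y} defines $Y_N$ and states the theorem. In Section~\ref{sec:match} an isomorphism is shown to match the points of $H$ with those of $N$. In Section~\ref{sec:piece} the translations of $H$ become piecewise translations of $N$, and in Section~\ref{sec:hom} we extract a homomorphism. Section~\ref{sec:ex} contains examples, and the appendix contains two estimates on nilpotent groups.

We write $A\asymp B$ if $C\inv A\le B\le CA$. Constants may change from line to line. They never depend on the finite families of points, coefficients or vectors in an estimate.

\section{Coorbit Spaces}\label{sec:co}

\subsection{Definitions}
Let $H$ be a second countable, compactly generated locally compact group with left Haar measure $|\cdot|$. Fix a compact symmetric neighborhood $Q$ of $e$ that generates $H$. A set $B\subseteq H$ is \emph{separated} if the sets $yQ$, $y\in B$, are disjoint.

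Let $Y\neq\{0\}$ be a solid Banach space that is continuously embedded in $L^1_{\rm loc}(H)$. We call $Y$ \emph{unweighted} if left translations are isometries, right translations are bounded, and, as usual in coorbit theory,
\[
\|F*\Omega\|_Y\le\|F\|_Y\|\Omega w_0\|_1
\]
for some weight $w_0$. A weight $m$ is \emph{moderate} if $m(xy)$ and $m(yx)$ are at most $v(x)m(y)$, where $v\geq1$ is symmetric and submultiplicative. We put $\|F\|_{Y_m}=\|Fm\|_Y$.

Let $\rho$ be an irreducible square-integrable projective representation of $H$ with continuous multiplier. Choose a window $h$ such that $Wf(y)=\langle f,\rho(y)h\rangle$ is an isometry into $L^2(H)$. We make the standard assumption
\[
\sup_{q,q'\in Q}|Wh(q\,\cdot\,q')|\in L^1_w(H),
\]
where $w\ge w_0v$ is a control weight \cite{FG1} for the spaces $Y_{m^s}$, $0\le s\le1$. Let $\cH^1_w=\{f:Wf\in L^1_w\}$. Then $\Co_\rho Y_m$ consists of the $f$ in the antidual of $\cH^1_w$ with $Wf\in Y_m$, with norm $\|Wf\|_{Y_m}$.

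If $\pi\in SI(G/Z)$, we choose a polynomial section and regard $\pi$ as a projective representation of $G/Z$. Coefficients of smooth vectors are Schwartz functions \cite[Thm.~4.5.11]{CG}. So every normalized smooth vector is a window when the weights grow polynomially.

Write $h_y=\rho(y)h$. The following facts are standard; see \cite{FG1}, and \cite{Chr} for projective representations.

\begin{prop}\label{props}
{\rm(i)} $\Co_\rho Y_m$ is a Banach space. The weak integral $W^*F=\int F(y)h_y\,dy$ maps $Y_m$ boundedly into $\Co_\rho Y_m$, and $W^*W=I$. The operator $WW^*$ has a kernel of modulus $|Wh(y\inv x)|$.

{\rm(ii)} On $\Co_\rho Y$ the operators $\rho(u)$ are isometries, the map $y\mapsto h_y$ is norm continuous, and $\|Wf\|_\infty\le C\|f\|$. As $q\to e$,
\[
\inf_{|\theta|=1}\|h_{yq}-\theta h_y\|\to0,\qquad |Wf(yq)|-|Wf(y)|\to0,
\]
uniformly for $y\in H$ and $\|f\|\le1$.

{\rm(iii)} For every compact neighborhood $L$ of $e$ there is $\Omega\in L^1_w$ such that
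\[
|Wh_y|\le \one_{yL}*\Omega,\qquad \sup_{q\in L}|Wf(\cdot\,q)|\le|Wf|*\Omega .
\]
\end{prop}

\subsection{Step functions and square functions}
For finitely many $y_i\in H$ and $c_i\geq0$, and for a finite set $B$, put
\[
[c_i,y_i]_Y=\big\|\max_ic_i\one_{y_iQ}\big\|_Y,\qquad [B]_Y=\|\one_{BQ}\|_Y .
\]
A compact set is covered by finitely many right translates of any neighborhood of $e$. Hence $[c_i,y_i]_Y$ changes by at most a constant factor if we replace $Q$ by another compact neighborhood. The same is true if we replace $y_i$ by $y_ik_i$ with $k_i$ in a fixed compact set. Both remarks apply in particular to $|BQ|=[B]_{L^1}$.

For $f_1,\dots,f_M\in\Co_\rho Y$ define
\[
S(f_1,\dots,f_M)=\Big\|\Big(\sum_l|Wf_l|^2\Big)^{1/2}\Big\|_Y .
\]
Proposition~\ref{props}(iii) gives
\begin{equation}\label{S1}
[c_i,y_i]_Y\le C\,S(f_1,\dots,f_M)\qquad\text{if } c_i\le\max_l|Wf_l(y_i)|\text{ for all } i .
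\end{equation}
If the $y_i$ are separated with respect to a fixed neighborhood and $|\theta_i|=1$, it also gives
\begin{equation}\label{S2}
S(c_1h_{y_1},\dots,c_Mh_{y_M})+\Big\|\sum_i\theta_ic_ih_{y_i}\Big\|\le C\,[c_i,y_i]_Y .
\end{equation}
We will use Krivine's theorem \cite[Thm.~1.f.14]{LT}: every bounded operator $T$ between Banach lattices satisfies
\begin{equation}\label{Kr}
\Big\|\Big(\sum_l|TF_l|^2\Big)^{1/2}\Big\|\le C\|T\|\,\Big\|\Big(\sum_l|F_l|^2\Big)^{1/2}\Big\|
\end{equation}
with an absolute constant. The complex case follows by taking real and imaginary parts.

\subsection{Weights}
A moderate weight does not change the isomorphism class. For modulation spaces this is the lifting property studied in \cite{GT}. We include a short argument.

\begin{lemma}\label{lift}
The spaces $\Co_\rho Y_m$ and $\Co_\rho Y$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\mu=m^{1/r}$, $P=WW^*$ and $T_\pm=W^*\mu^{\pm1}W$. For $0\le i<r$, the operator $T_+$ maps $\Co_\rho Y_{\mu^{i+1}}$ to $\Co_\rho Y_{\mu^i}$, and $T_-$ maps in the opposite direction. We have
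\[
W(T_\mp T_\pm-I)=P\,(\mu^{\mp1}P\mu^{\pm1}-P)\,W .
\]
After conjugation by $\mu^{i+1}$, respectively $\mu^i$, the bracket has the kernel $\pm P(x,y)(s^i-s^{i+1})$, where $s=\mu(x)/\mu(y)$. Its modulus is at most the value of $|Wh|\,v\,(1-v^{-1/r})$ at $y\inv x$. This function tends to $0$ in $L^1_{w_0}$ as $r\to\infty$, and $P$ is uniformly bounded on the spaces $Y_{m^s}$. So for large $r$ both products are invertible, and $T_+$ is an isomorphism for each $i$.
\end{proof}

\section{The Space $Y_N$}\label{sec:Y}

Let $N$ be a simply connected nilpotent Lie group of dimension $n\geq1$, with Lie algebra $\mathfrak n$ and center $Z(N)$. Fix a compact symmetric neighborhood $Q$ of $e$, normalize Haar measure by $|Q|=1$, and fix a countable dense set $D\subseteq N$. For $j\ge1$ put
\[
\frac1{p_j}=\frac12+\frac1{2j},\qquad M_j=2^{4j^3},\qquad \phi_j=2^{-j^2}M_j^{1/p_j}=2^{j^2}M_j^{1/2}.
\]
Choose an injective map $\sigma$ from the finite sequences of finite subsets of $D$, including the empty sequence, into $\bN$. A sequence $(A_1,\dots,A_t)$ of finite subsets of $D$ is \emph{special} if
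\[
\#A_i=M_{j_i},\qquad j_i=\sigma(A_1,\dots,A_{i-1}),\qquad i=1,\dots,t .
\]
The \emph{codes} $j_1,\dots,j_t$ are distinct. Let $\mathbb J$ be the infinite set of all codes that occur. Define
\begin{equation}\label{norm}
\|F\|_Y=\|F\|_2+\sup\Big(\sum_{i=1}^t4^{-j_i^2}\,\|F\|^2_{L^{p_{j_i}}(aA_iQb)}\Big)^{1/2},
\end{equation}
where the supremum runs over all special sequences and all $a,b\in N$. Let $Y=Y_N$ be the closure of the bounded, compactly supported functions in this norm.

The space $Y$ is solid, and left and right translations are isometries. By Minkowski's inequality it is unweighted with $w_0=1$. By H\"older's inequality, $L^p\cap L^2\subseteq Y\subseteq L^2$ for every $1\le p<2$. In particular $Y$ is separable.

\begin{lemma}\label{Y}
{\rm(i)} If $j\in\mathbb J$ and $A\subseteq N$ is separated with $M_j$ points, then $[A]_Y\ge2^{j^2}M_j^{1/2}$.

{\rm(ii)} For every $M$ there is $\eta>0$ with the following property. If $\|F_l\|_Y\le1$ and $\|F_l\|_\infty\le\eta$ for $l=1,\dots,M$, then
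\[
\Big\|\Big(\sum_l|F_l|^2\Big)^{1/2}\Big\|_Y\le3M^{1/2}.
\]

{\rm(iii)} Let $(A_1,\dots,A_t)$ be special, with each $A_i$ separated. Let $A_i'\subseteq N$ satisfy $\#A_i'\le\#A_i$ and $|A_i'Q\cap aA_iQb|\le7n$ for all $a,b\in N$. Then
\[
\big\|\max_i\phi_{j_i}\inv\one_{A_iQ}\big\|_Y\ge t^{1/2},\qquad
\big\|\max_i\phi_{j_i}\inv\one_{A_i'Q}\big\|_Y\le C,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
(i) The last set of a special sequence is an arbitrary subset of $D$ of the prescribed size. Choose it to approximate $A$.

(ii) Put $F=(\sum|F_l|^2)^{1/2}$. Then $\|F\|_2\le M^{1/2}$. For $p=p_j$ and any measurable set $E$,
\[
\|F\|_{L^p(E)}^2\le\Big(\sum_l\|F_l\|^p_{L^p(E)}\Big)^{2/p}\le M^{1/j}\sum_l\|F_l\|^2_{L^p(E)} .
\]
Hence the codes $j\ge\log_2M$ contribute at most $2M$ to the sum in \eqref{norm}. Each of the finitely many smaller codes contributes at most $\phi_j^2M\eta^2$. Together they contribute at most $M$ if $\eta$ is small.

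(iii) For the first estimate, test with $(A_1,\dots,A_t)$ itself. The second function has $L^2$-norm at most $\sum_j2^{-j^2}\le1$. Test it with a special sequence $(B_l)$ that has codes $k_l$. The result is at most
\[
\sum_{i,l}2^{-k_l^2}\,\phi_{j_i}\inv\,|A_i'Q\cap aB_lQb|^{1/p_{k_l}} .
\]
If $k_l\ne j_i$, bound the measure by the smaller of $M_{k_l}$ and $M_{j_i}$. The term is then at most $2^{-|k_l^2-j_i^2|}$, and these terms have a bounded sum.

If $k_l=j_i$, the injectivity of $\sigma$ gives $l=i$ and $B_s=A_s$ for $s<i$. The term with the largest such $i$ is at most $1$. For all other such $i$ we have $B_i=A_i$, so the term is at most $(7n/M_{j_i})^{1/2}$. These terms also have a bounded sum.
\end{proof}

We can now state the main result. From here on, $Q$ is the above neighborhood in $N$, and $Q'$ is the generating neighborhood in $H$.

\begin{tm}\label{main}
Let $G$ be a simply connected, non-abelian nilpotent Lie group, let $N=G/Z$, let $\pi\in SI(G/Z)$, and let $m$ be a moderate weight of polynomial growth on $N$. Let $H$, $\rho$, an unweighted space $Y'$ on $H$ and a moderate weight $m'$ be as in Section~\ref{sec:co}. Suppose that
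\[
\Co_\pi (Y_N)_m\quad\text{and}\quad\Co_\rho Y'_{m'}
\]
are isomorphic Banach spaces. Then there is a continuous homomorphism $\alpha:H\to N$ with compact kernel and closed cocompact image, and
\begin{equation}\label{same}
[c_i,y_i]_{Y'}\asymp[c_i,\alpha(y_i)]_{Y_N}.
\end{equation}
If $H$ is connected, then $\alpha$ is onto. If $H$ is a simply connected nilpotent Lie group, then $\alpha$ is an isomorphism.
\end{tm}

Thus the Banach space determines the group and, by \eqref{same}, also the solid norm on step functions. The proof occupies the next three sections.

\section{Matching the Two Groups}\label{sec:match}

By Lemma~\ref{lift} we may assume that $m=m'=1$. We identify the two spaces by the isomorphism and call the result $X$. It is separable. It carries the vectors $g_x=\pi(x)g$, where $g$ is the window of $\pi$, with the associated maps $V:X\to Y$ and $V^*:Y\to X$. It also carries the vectors $h_y$, the maps $W$ and $W^*$, and the uniformly bounded operators $\rho(u)$.

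By \eqref{Kr}, applied to $WV^*$ and $VW^*$, the two square functions on $X$ are equivalent. We write $S$ for either of them. Put
\[
\lambda(x,y)=Vh_y(x)\,Wg_x(y),\qquad R_\delta=\{(x,y)\in N\times H:|\lambda(x,y)|>\delta\}.
\]
By Proposition~\ref{props}(ii), both factors of $\lambda$ are bounded, and $|\lambda|$ is uniformly continuous under right translations.

\begin{lemma}\label{int}
The $h_y$ span a dense subspace of $X$. The integrals $\int|\lambda|\,dx$ and $\int|\lambda|\,dy$ are uniformly bounded, and
\[
\int_N\lambda(x,y)\,dx=\|h\|^2,\qquad\int_H\lambda(x,y)\,dy=\|g\|^2,
\]
where the norms on the right are the Hilbert space norms.
\end{lemma}

\begin{proof}
For $f\in X$, the map $E\mapsto W^*(\one_EWf)$ is a bounded, finitely additive measure on the Borel sets of $H$. Since $X$ does not contain $\ell^\infty$, this measure is strongly additive \cite[Thm.~I.4.2]{DU}. So $W^*(\one_{E_\nu}Wf)$ converges in norm when compact sets $E_\nu$ exhaust $H$. The limit is $f$, because this is the weak$^*$ limit. Each term is a Bochner integral of the $h_y$, which proves the density.

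For bounded $\varphi$ with compact support we have
\begin{equation}\label{diag}
VW^*(\varphi\,Wg_x)(x)=\int_H\varphi(y)\lambda(x,y)\,dy .
\end{equation}
The left side is at most $C\|\varphi\|_\infty$ in modulus. For $\varphi=\one_{E_\nu}$ it tends to $Vg_x(x)=\|g\|^2$. The integrals over $N$ are treated in the same way.
\end{proof}

\begin{lemma}\label{transfer}
Let $\delta>0$. For all finite families $(x_i,y_i)\in R_\delta$ and $c_i\geq0$,
\[
[c_i,x_i]_Y\asymp[c_i,y_i]_{Y'},\qquad\Big|\bigcup_ix_iQ\Big|\asymp\Big|\bigcup_iy_iQ'\Big| .
\]
\end{lemma}

\begin{proof}
Choose compact symmetric neighborhoods $Q_0$ and $Q_0'$ such that $|\lambda|>\delta/2$ on $xQ_0^2\times yQ_0'^2$ whenever $(x,y)\in R_\delta$. Both factors of $\lambda$ are then bounded below on these sets.

Go through the indices in order of decreasing $c_i$. Select an index $l$ if $y_lQ_0'$ misses the sets selected before. For each $i$ there is a selected $l$ with $c_l\ge c_i$ and $y_l\in y_iQ_0'^2$. Thus $c_i\le C|V(c_lh_{y_l})(x_i)|$. By \eqref{S1} and \eqref{S2},
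\[
[c_i,x_i]_Y\le C\,S(c_lh_{y_l}:l\text{ selected})\le C[c_i,y_i]_{Y'} .
\]
Next, by Lemma~\ref{int},
\[
\frac\delta2\,|Q_0|\,\Big|\bigcup_iy_iQ_0'\Big|\le\int_{\bigcup x_iQ_0}\int_H|\lambda|\,dy\,dx\le C\Big|\bigcup_ix_iQ_0\Big| .
\]
The reverse inequalities follow by symmetry.
\end{proof}

\begin{prop}\label{total}
For some $\delta>0$, the set $R_\delta$ projects onto $N$ and onto $H$.
\end{prop}

\begin{proof}
Call an infinite separated sequence in $H$ \emph{thin} if there is a constant $C$ with the following property: for every $M$, each set $B$ of $M$ sufficiently late terms satisfies $[B]_{Y'}\le CM^{1/2}$.

\emph{Step 1: there is no thin sequence.} Suppose that $(u_\nu)$ is thin. We claim that $\|Vh_{u_\nu y}\|_\infty\to0$ for each $y\in H$.

Otherwise we pass to a subsequence such that the $u_\nu y$ are separated and $|Vh_{u_\nu y}(x_\nu)|\ge\varepsilon$ for suitable $x_\nu$. By \eqref{S2}, any $M$ late terms satisfy
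\[
S\big((h_{u_\nu y})_\nu\big)+\Big\|\sum_\nu\theta_\nu h_{u_\nu y}\Big\|\le C_yM^{1/2}.
\]
If a subsequence of $(x_\nu)$ converges to $x$, we apply $V$ at $x$ with suitable phases $\theta_\nu$. This gives $\varepsilon M/2\le CM^{1/2}$ for all $M$, which is absurd. Otherwise we may assume that the $x_\nu$ are separated. Then \eqref{S1} and Lemma~\ref{Y}(i) give $\varepsilon2^{j^2}\le C$ for all $j\in\mathbb J$, which is also absurd. The claim follows.

By the density in Lemma~\ref{int}, we get $\|V\rho(u_\nu)f\|_\infty\to0$ for every $f\in X$. Take $j\in\mathbb J$ and separated points $x_1,\dots,x_{M_j}\in N$. The square function defined by $W$ is invariant under $\rho$. So for large $\nu$, Lemma~\ref{Y}(i) and (ii) give
\[
2^{j^2}M_j^{1/2}\le C\,S\big((g_{x_l})_l\big)\le C\,S\big((\rho(u_\nu)g_{x_l})_l\big)\le CM_j^{1/2}.
\]
This is false for large $j$.

\emph{Step 2: the projection onto $H$.} The function $y\mapsto\sup_x|\lambda(x,y)|$ is continuous, and it is positive by Lemma~\ref{int}. If its infimum is $0$, it tends to $0$ along a separated sequence $(y_\nu)$.

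Since $Y\subseteq L^2$, the set $\{|Vh_y|>\varepsilon\}$ has measure at most $C\varepsilon^{-2}$. Hence there are numbers $\varepsilon_\nu\to0$ and relatively compact sets $E_\nu\subseteq\{|Vh_{y_\nu}|\le\varepsilon_\nu\}$ such that
\[
\int_{E_\nu}\lambda(x,y_\nu)\,dx\to\|h\|^2 .
\]
The vectors $f_\nu=V^*(\one_{E_\nu}Vh_{y_\nu})$ are bounded in $X$. They satisfy $\|Vf_\nu\|_\infty\le C\varepsilon_\nu$ and $Wf_\nu(y_\nu)\to\|h\|^2$. By \eqref{S1} and Lemma~\ref{Y}(ii), the sequence $(y_\nu)$ is thin. This contradicts Step~1.

So there are $\delta_0>0$ and a map $\Phi_0:H\to N$ with $(\Phi_0(y),y)\in R_{\delta_0}$ for all $y$.

\emph{Step 3: the projection onto $N$.} Let $B$ be a finite subset of $\{|Wg_x|>\varepsilon\}$. By Lemma~\ref{transfer} and \eqref{S1},
\[
|BQ'|\le C|\Phi_0(B)Q|\le C[\Phi_0(B)]_Y^2\le C[B]_{Y'}^2\le C\varepsilon^{-2}.
\]
So $\{|Wg_x|>\varepsilon\}$ has measure at most $C\varepsilon^{-2}$.

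Suppose that $\inf_x\sup_y|\lambda(x,y)|=0$. As in Step~2, using \eqref{diag}, we find a separated sequence $(x_\nu)$ in $N$ and compactly supported functions $F_\nu=\one_{E_\nu}Wg_{x_\nu}$ with
\[
\|F_\nu\|_\infty\le\varepsilon_\nu\to0,\qquad VW^*F_\nu(x_\nu)\to\|g\|^2 .
\]
Consider $M$ late indices $\nu$. Choose a finite set $B$ such that $BQ'$ contains the supports of these $F_\nu$. For $y\in B$ put
\[
c_{\nu,y}=\sup_{yQ'}|F_\nu|,\qquad c_y=\Big(\sum_\nu c_{\nu,y}^2\Big)^{1/2},\qquad
\widetilde F_\nu=\max_{y\in B}c_{\nu,y}\one_{\Phi_0(y)Q}.
\]
We have $\|\widetilde F_\nu\|_\infty\le\varepsilon_\nu$. By Lemma~\ref{transfer} and Proposition~\ref{props}(iii), also $\|\widetilde F_\nu\|_Y\le C$. Now \eqref{S1}, \eqref{Kr}, Lemma~\ref{transfer} and Lemma~\ref{Y}(ii) give in turn
\begin{align*}
[\{x_\nu\}]_Y&\le C\,S\big((W^*F_\nu)_\nu\big)\le C\Big\|\Big(\sum_\nu|F_\nu|^2\Big)^{1/2}\Big\|_{Y'}\le C[c_y,y]_{Y'}\\
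&\le C[c_y,\Phi_0(y)]_Y\le C\Big\|\Big(\sum_\nu\widetilde F_\nu^2\Big)^{1/2}\Big\|_Y\le CM^{1/2}.
\end{align*}
For $M=M_j$ with large $j\in\mathbb J$, this contradicts Lemma~\ref{Y}(i).
\end{proof}

\section{Piecewise Translations}\label{sec:piece}

Fix $R=R_\delta$ as in Proposition~\ref{total}. Since $R$ is open, there is a map $\Phi:H\to D$ with $(\Phi(y),y)\in R$ for all $y$. Let
\[
I=\{(x,y,k)\in D\times H\times Q':(x,y)\in R\}.
\]
For $i=(x,y,k)\in I$ and $u\in H$, put $x_i=x$ and $x_i^u=\Phi(uyk)$. Apply Lemma~\ref{transfer} twice and use the left invariance on $H$. For finite subsets of $I$ we obtain
\begin{equation}\label{T}
[c_i,x_i]_Y\asymp[c_i,x_i^u]_Y,\qquad\Big|\bigcup_ix_iQ\Big|\asymp\Big|\bigcup_ix_i^uQ\Big|,
\end{equation}
with constants independent of $u$.

A \emph{ball} $K\subseteq N$ is the exponential of a closed Euclidean ball about $0$ in $\mathfrak n$. We call $E\subseteq I$ \emph{$K$-rigid at $u$} if there is $a\in N$ with
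\[
x_i^u\in ax_iK\qquad\text{for all } i\in E .
\]
This means that the sets $x_i^uKx_i\inv$, $i\in E$, have a common point. In exponential coordinates, each set $x'Kx\inv$ is given by one polynomial inequality of bounded degree. We use two facts about such sets.
\begin{enumerate}
\item[(a)] Any $s$ of them divide $N$ into at most $Cs^n$ atoms \cite[Section~6.2]{Mat2}.
\item[(b)] For each $p\geq n+1$ there is $J$ with the following property. If among any $p$ members of a finite family some $n+1$ intersect, then there are $J$ points that together meet every member \cite{Mat}.
\end{enumerate}

\begin{lemma}\label{sample}
For every $M$ there are $p\ge n+1$ and a ball $K$ with the following property. Let $u\in H$, and let $P\subseteq I$ have $p$ elements, no $n+1$ of which are $K$-rigid at $u$. Then $P$ contains a set $E$ of $M$ indices such that the sets $x_iQ$, $i\in E$, are disjoint and
\begin{equation}\label{overlap}
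\Big|\bigcup_{l\in E}x_l^uQ\ \cap\ \bigcup_{i\in E}ax_iQb\Big|\le7n\qquad\text{for all } a,b\in N .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{A1} there is a compact set $L$ such that $|x'Q\cap xQb|\le M^{-2}$ for all $x,x'$ and all $b\notin Z(N)L$. For these $b$ the estimate \eqref{overlap} holds for every $E$. Choose a ball $K\supseteq Q^4\cup QLQ$.

We first thin out $P$. Fix $i$, and consider the indices $l\in P$ with $x_l\in x_iK^2$. By the volume estimate in \eqref{T}, the pairs $(x_l,x_l^u)$ are covered by boundedly many sets $x''Q^2\times x'Q^2$. The indices that belong to one such set are $K$-rigid at $u$, with $a=x'(x'')\inv$. So there are only boundedly many such $l$. The same holds for the indices with $x_l^u\in x_i^uK^2$. Hence $P$ has a subset $P'$ of size $p'\ge p/C_M$ in which $x_i\inv x_l\notin K^2$ and $(x_i^u)\inv x_l^u\notin K^2$ for $i\ne l$.

For $a\in N$, consider the directed graph
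\[
\Pi_a=\{(i,l)\in P'\times P':x_l^u\in ax_iK\}.
\]
Each vertex has at most one incoming and one outgoing edge, and there are at most $n$ loops. By (a), at most $C(p')^{2n}$ different graphs occur.

Choose an $M$-element set $E\subseteq P'$ uniformly at random. For one graph, the probability that $E$ contains $2n+1$ vertex-disjoint edges other than loops is at most
\[
(p')^{2n+1}(M/p')^{4n+2}=(M^2/p')^{2n+1}.
\]
If $p$ is large, some $E$ avoids this event for all the graphs. An edge meets at most two other edges. So every $\Pi_a$ has at most $6n+n$ edges inside $E$.

Finally let $b=zb_0$ with $z\in Z(N)$ and $b_0\in L$. If $x_l^uQ$ meets $ax_iQb$, then $(i,l)\in\Pi_{az}$. Since $|Q|=1$, this proves \eqref{overlap}.
\end{proof}

For an ultrafilter $\cU$ on $H$, ``almost all $u$'' means all $u$ in some member of $\cU$.

\begin{prop}\label{pieces}
For every ultrafilter $\cU$ on $H$ there are a ball $K$ and a finite partition of $I$ such that every finite subset of one class is $K$-rigid at almost all $u$.
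\end{prop}

\begin{proof}
We claim that for some $p\ge n+1$ and some ball $K$, every set of $p$ indices contains $n+1$ indices that are $K$-rigid at almost all $u$.

Suppose not. Given $M$, take $p$ and $K$ from Lemma~\ref{sample}, and take a set $P$ for which the claim fails. As $P$ has only finitely many subsets, the lemma applies for almost all $u$. For the same reason, one set $E(M)$ works for almost all $u$.

Define recursively
\[
j_i=\sigma(A_1,\dots,A_{i-1}),\qquad A_i=\{x_l:l\in E(M_{j_i})\},\qquad i=1,\dots,t .
\]
This sequence is special. Choose $u$ for which \eqref{overlap} holds for all $t$ sets, and put $A_i'=\{x_l^u:l\in E(M_{j_i})\}$. Lemma~\ref{Y}(iii) and \eqref{T} give $t^{1/2}\le C$, with $C$ independent of $t$ and $u$. This contradiction proves the claim.

Let $I_0\subseteq I$ be finite. For almost all $u$, the sets $x_i^uKx_i\inv$, $i\in I_0$, satisfy the hypothesis of (b). So $I_0$ splits into $J$ classes that are $K$-rigid at $u$, and one splitting works for almost all $u$. The number $J$ does not depend on $I_0$. The compactness of $\{1,\dots,J\}^I$ now gives the partition of $I$.
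\end{proof}

\section{Construction of the Homomorphism}\label{sec:hom}

In this section $K$ denotes a compact symmetric neighborhood of $e$ in $N$, and $\Sigma$ denotes a finite subset of $N$. Both are enlarged when necessary. Two maps $\Phi,\Psi:H\to N$ are \emph{equivalent} if, for some $\Sigma$ and $K$, we have $\Psi(y)\in\Sigma\Phi(y)K$ for all $y$. The map $\Phi$ of Section~\ref{sec:piece} has the following properties.
\begin{enumerate}
\item[(A)] For every ultrafilter $\cU$ on $H$ there are $K$ and a finite partition of $H$ with the following property. If $E$ is a finite subset of one class, then for almost all $u$ there is $a\in N$ with $\Phi(uy)\in a\Phi(y)K$ for all $y\in E$.
\item[(B)] $\Phi(yk)\in\Sigma\Phi(y)K$ for all $y\in H$ and $k\in Q'$.
\item[(C)] $N=\Sigma\Phi(H)K$.
\item[(D)] $|BQ'|\le C|\Phi(B)Q|$ for all finite $B\subseteq H$.
\end{enumerate}

Property (A) is Proposition~\ref{pieces} for the indices $(\Phi(y),y,e)$, and (D) is part of Lemma~\ref{transfer}. For (B) and (C), take the principal ultrafilter at $e$. The compact sets $x_i^eKx_i\inv$ of one class have the finite intersection property, so they have a common point. Thus $\Phi(yk)\in\Sigma xK$ for all $(x,y,k)\in I$. The choice $x=\Phi(y)$ gives (B). Every $x\in D$ occurs and $DQ=N$, which gives (C).

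All four properties pass to equivalent maps. For (A), write $\Psi(y)\in s(y)\Phi(y)K$ with $s(y)\in\Sigma$, and refine the partition according to $s(y)$ and $\lim_{\cU}s(uy)$. We record two consequences.

\smallskip
(E) \emph{Suppose that $b_u\Phi(uy)\to\Psi(y)$ along $\cU$ for all $y$ in one class of {\rm(A)}, where $b_u\in N$. Then there is $a\in N$ with $\Psi(y)\in a\Phi(y)K$ on that class.}

Indeed, by (A) the compact sets $\Psi(y)K\Phi(y)\inv$ have the finite intersection property.

\smallskip
(F) \emph{For every countable subgroup $\Gamma\subseteq N$ there is an ultrafilter on $H$ along which $\Phi(u)\inv\gamma\Phi(u)\to\infty$ for all $\gamma\in\Gamma\setminus Z(N)$.}

To see this, enlarge $\Gamma$ so that it contains the set $\Sigma$ of (C). A countable union of proper subspaces is not all of $\mathfrak n$. So some $\xi\in\mathfrak n$ satisfies $[\xi,\log\gamma]\neq0$ for all $\gamma\in\Gamma\setminus Z(N)$. Then $\exp(-\nu\xi)\gamma\exp(\nu\xi)$ is a nonconstant polynomial in $\nu$ and tends to infinity. Choose $u_\nu$ with $\exp(\nu\xi)\in\Sigma\Phi(u_\nu)K$, and take the image of a free ultrafilter on $\bN$.

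\smallskip
We say that $\Psi$ is \emph{Lipschitz} if $\Psi(yk)\in\Psi(y)K$ for all $y\in H$ and $k\in Q'$.

\begin{lemma}\label{lip}
$\Phi$ is equivalent to a Lipschitz map.
\end{lemma}

\begin{proof}
Let $\Gamma$ be generated by the set $\Sigma$ of (B), and take $\cU$ from (F). For $y\in(Q')^r$ we have $\Phi(uy)\in\Sigma^r\Phi(u)K^r$. So there is $\gamma(y)\in\Gamma$ for which the limit
\[
\Psi(y)=\lim_{\cU}\,\Phi(u)\inv\gamma(y)\inv\Phi(uy)
\]
exists. If $y$ and $y'$ lie in one class of (A), then $\Phi(uy)\inv\Phi(uy')$ is bounded along $\cU$. We may therefore take $\gamma$ constant on each class. By (E), $\Psi$ is equivalent to $\Phi$.

Let $k\in Q'$. There is $s\in\Sigma$ with $\Phi(uyk)\in s\Phi(uy)K$ for almost all $u$. Put $z=\gamma(yk)\inv s\gamma(y)$. Then
\[
\Phi(u)\inv\gamma(yk)\inv\Phi(uyk)\in\big(\Phi(u)\inv z\Phi(u)\big)\big(\Phi(u)\inv\gamma(y)\inv\Phi(uy)\big)K .
\]
Hence $\Phi(u)\inv z\Phi(u)$ is bounded along $\cU$, and $z$ is central by (F). In the limit, $\Psi(yk)\in\Psi(y)zK$. Since $z$ ranges over a finite set, $\Psi$ is Lipschitz.
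\end{proof}

By (D) and the Lipschitz property, $|(Q')^r|\le C|K^rQ|$. So $H$ has polynomial growth and is amenable.

For a Lipschitz map $\Psi$ put $\Psi_u(y)=\Psi(u)\inv\Psi(uy)$. The closure $\cX(\Psi)$ of $\{\Psi_u:u\in H\}$ under pointwise convergence is compact. The group $H$ acts on it by the homeomorphisms $\Theta\mapsto\Theta_u$. If $\Psi$ is equivalent to $\Phi$, then by (E) every element of $\cX(\Psi)$ is a Lipschitz map equivalent to $\Phi$.

\begin{lemma}\label{unif}
There are a Lipschitz Borel map $\Psi$ equivalent to $\Phi$, a number $J$ and a set $K$ with the following property. For every $u\in H$ there is $\Sigma_u\subseteq N$ with $\#\Sigma_u\le J$ and
\begin{equation}\label{U}
\Psi(uy)\in\Sigma_u\Psi(y)K\qquad\text{for all } y\in H .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi^0$ be the map of Lemma~\ref{lip}. Choose a minimal nonempty closed invariant set $\cX_0\subseteq\cX(\Psi^0)$, and fix $\Psi\in\cX_0$. Let $K_l$ be the ball of radius $l$. Let $\cX_l$ consist of those $\Theta\in\cX_0$ for which some $\Sigma\subseteq K_l$ with $\#\Sigma\le l$ satisfies $\Theta(y)\in\Sigma\Psi(y)K_l$ for all $y$.

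The sets $\cX_l$ are closed and cover $\cX_0$. By Baire's theorem one of them has nonempty interior. By minimality and compactness there is a finite set $T\subseteq H$ such that each $u$ has $\Psi_{ut}\in\cX_l$ for some $t\in T$. Then
\[
\Psi(uy)\in\Psi(ut)\,\Sigma\,\Psi(t\inv y)K_l\qquad\text{for all } y,
\]
with $\#\Sigma\le l$. The finitely many maps $\Psi(t\inv\cdot)$ are equivalent to $\Psi$, so \eqref{U} follows.

Finally, partition $H$ into countably many Borel sets contained in translates $y_\nu Q'$, and replace $\Psi$ by the constant $\Psi(y_\nu)$ on each. This preserves all the properties, with a larger $K$.
\end{proof}

\begin{lemma}\label{single}
There are a Lipschitz map $\Theta$ equivalent to $\Phi$ with $\Theta(e)=e$, and a map $a:H\to N$, such that
\[
\Theta(uy)\in a(u)\Theta(y)K\qquad\text{for all } u,y\in H .
\]
\end{lemma}

\begin{proof}
Take $\Psi$ from Lemma~\ref{unif}. Fix one $K$ for \eqref{U}, for the Lipschitz property and for (C), the last with the interior of $K$ in place of $K$. Call $x\in N$ \emph{$r$-exceptional} for $\gamma\in N$ if there are $x_1,x_2\in xK^r$ with
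\[
x_1\inv\gamma x_1\in K^4,\qquad x_2\inv\gamma x_2\notin K^5 .
\]
For all $r$ and $\varepsilon>0$ there is a finitely supported probability measure $\mu$ on $H$ such that
\begin{equation}\label{exc}
\mu\{y:\Psi(y)\text{ is $r$-exceptional for }\gamma\}<\varepsilon\qquad\text{for every }\gamma\in N .
\end{equation}
Indeed, take the measure of Lemma~\ref{A2} for $r+1$ and $\varepsilon/\#\Sigma$. Cover its support by finitely many sets $s\Psi(y)K$ with $s\in\Sigma$, make them disjoint, and move the mass of each to the point $y$. If $\Psi(y)$ is $r$-exceptional for $\gamma$, then every point of $s\Psi(y)K$ is $(r+1)$-exceptional for $s\gamma s\inv$. This proves \eqref{exc}.

Let $E\subseteq H$ be finite with $e\in E$, and choose $r$ with $E^2\subseteq(Q')^r$. Write $y\approx y'$ if there is $a\in N$ with $\Psi(y'z)\in a\Psi(yz)K^{5J+1}$ for all $z\in E$. This is a Borel condition on $y'$.

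Fix $u$ and $y$, and suppose that $\Psi(y)$ is not $r$-exceptional for any $\gamma\in\Sigma_u\inv\Sigma_u$. For $z\in(Q')^r$ choose $s(z)\in\Sigma_u$ with $\Psi(uyz)\in s(z)\Psi(yz)K$. Let $z,z'\in(Q')^r$ with $z'\in zQ'$. Then $\Psi(uyz')$ lies in both $s(z)\Psi(yz)K^2$ and $s(z')\Psi(yz)K^2$. So $\gamma=s(z)\inv s(z')$ satisfies $\Psi(yz)\inv\gamma\Psi(yz)\in K^4$. It follows that $x\inv\gamma x\in K^5$ for all $x\in\Psi(y)K^r$.

Such steps connect the at most $J$ values of $s$. Hence $x\inv s(e)\inv s(z)x\in K^{5J}$ for all these $x$ and all $z\in(Q')^r$. With $x=\Psi(yz)$ we get
\[
\Psi(uyz)\in s(e)\Psi(yz)K^{5J+1},\qquad z\in(Q')^r .
\]
In particular, $yk\approx uyk$ for all $k\in E$.

By \eqref{exc}, for each $u$ this conclusion fails with $\mu$-probability less than $J^2\varepsilon$. Let $\mathfrak m$ be a right-invariant mean on $L^\infty(H)$, and put $d(y)=\mathfrak m\{y':y\not\approx y'\}$. Averaging over $u$ gives $\int d(yk)\,d\mu(y)\le J^2\varepsilon$ for each $k\in E$. For small $\varepsilon$, some $y$ satisfies $\sum_{k\in E}d(yk)<1$. So there is $y'$ with $yk\approx y'$ for all $k\in E$.

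Comparing $k$ with $e$, we see that $\Theta=\Psi_y$ satisfies
\[
\Theta(kz)\in a_k\Theta(z)K^{10J+2}\qquad(k,z\in E)
\]
for suitable $a_k\in N$. For each $E$ this condition defines a nonempty closed subset of $\cX(\Psi)$, and these subsets decrease as $E$ grows. Take $\Theta$ in their intersection. For fixed $u$, the compact sets $\Theta(uz)K^{10J+2}\Theta(z)\inv$, $z\in H$, have the finite intersection property. Let $a(u)$ be a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Theta$ and $a$ from Lemma~\ref{single}. Then $a(u)\in\Theta(u)K$, so $a$ is locally bounded and equivalent to $\Phi$. The defect
\[
\epsilon(u,u')=a(uu')\inv a(u)a(u')
\]
satisfies $\Theta(y)\inv\epsilon(u,u')\Theta(y)\in K^3$ for all $y$. By (F), applied to $\Theta$, it is central. Hence it lies in $K^3$.

A locally bounded homomorphism $\psi$ from $H$ into a simply connected nilpotent Lie group is continuous. Indeed, $\nu\log\psi(u)\in\log\psi(Q')$ whenever $u^\nu\in Q'$. In particular, the homomorphism $\bar a:H\to N/Z(N)$ induced by $a$ is continuous. Let $\tau:N/Z(N)\to N$ be a continuous section. Partition $H$ into countably many Borel sets contained in translates $u_\nu Q'$. On each of them replace $a(u)$ by $a(u_\nu)\tau(\bar a(u_\nu\inv u))$. This changes $a$ by a bounded central factor and makes it a Borel map.

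Now $\epsilon$ is a bounded Borel function with values in the vector group $Z(N)$, and
\[
\epsilon(u,u')+\epsilon(uu',y)=\epsilon(u',y)+\epsilon(u,u'y).
\]
Let $\beta(u)$ be a left-invariant mean of $\epsilon(u,\cdot)$. Then $\beta$ is bounded, and $\epsilon(u,u')=\beta(u)+\beta(u')-\beta(uu')$. So $\alpha(u)=a(u)\beta(u)\inv$ is a homomorphism equivalent to $\Phi$. It is locally bounded and therefore continuous.

By (D), $\alpha$ is proper. Hence its kernel is compact and its image is closed. A proper connected subgroup of $N$ lies in the kernel of a nonzero homomorphism $N\to\bR$. By (C), the image of $\alpha$ lies in no such subgroup, so it is cocompact \cite[Chapter~II]{Rag}. If $H$ is connected, the image is all of $N$. If $H$ is simply connected and nilpotent, it has no nontrivial compact subgroup, and $\alpha$ is bijective.

Finally, Lemma~\ref{transfer} and the equivalence of $\Phi$ and $\alpha$ give
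\[
[c_i,y_i]_{Y'}\asymp[c_i,\Phi(y_i)]_Y\asymp[c_i,\alpha(y_i)]_Y ,
\]
which is \eqref{same}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Modulation spaces}
The modulation space $M(Y'_m)$ on $\bR^d$ is the coorbit space of the time-frequency shifts, which form a projective representation of $H=\bR^{2d}$. The choice $Y'=L^{p,q}$ gives $M^{p,q}_m$.

\begin{cor}\label{mod}
Let $\pi\in SI(G/Z)$ be as in Theorem~\ref{main}. Then $\Co_\pi Y_N$ is isomorphic to a modulation space $M(Y'_m)$, for some dimension $d$, some unweighted $Y'$ and some moderate weight $m$, if and only if $G/Z$ is abelian.
\end{cor}

\begin{proof}
The necessity is Theorem~\ref{main}. If $G/Z$ is abelian, the Stone--von Neumann theorem identifies $\pi$ with the time-frequency shifts, up to phases and a linear change of coordinates.
\end{proof}

\subsection{The groups $G_{5,3}$ and $G_{6,19}$, and the Dynin--Folland group}
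For the first two groups, $G/Z$ is the product of $\bR$ and the three-dimensional Heisenberg group. For the third it is the free two-step nilpotent group on three generators. So Corollary~\ref{mod} gives each of them a coorbit space that is not isomorphic to any $M(Y'_m)$. Theorem~\ref{main} also separates the Dynin--Folland group from the other two.

No invariant of this kind can separate $G_{5,3}$ from $G_{6,19}$. In the notation of \cite{Gr}, the Lie algebra of $G_{6,19}$ has the brackets
\[
[X_6,X_5]=X_4,\qquad[X_6,X_3]=X_1,\qquad[X_5,X_4]=X_2 .
\]
Pass to the quotient on which $\pi_{\lambda,\mu}$ is locally faithful, so that $X_1=\lambda X_1'$ and $X_2=\mu X_1'$. Put
\[
X_2'=X_4/\mu,\qquad X_3'=-\mu X_3/\lambda,\qquad X_4'=-X_6/\mu,\qquad X_5'=X_5 .
\]
The nonzero brackets become $[X_5',X_4']=X_2'$ and $[X_5',X_2']=[X_4',X_3']=X_1'$, which are those of $G_{5,3}$. A representation in $SI(G/Z)$ is determined by its central character \cite{MW}. So under this identification the representations are unitarily equivalent, and the distinction found in \cite{Gr} is one between two realizations.

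\subsection{Other groups}
In Theorem~\ref{main} the group $H$ must have polynomial growth. Hence $\Co_\pi Y_N$ is not isomorphic to any coorbit space $\Co_\rho Y'_m$ of an affine group, a shearlet group or a noncompact semisimple Lie group.

\appendix
\section{Two Estimates on Nilpotent Groups}

\begin{lemma}\label{A1}
For every $\varepsilon>0$ there is a compact set $L\subseteq N$ such that $|x'Q\cap xQb|\le\varepsilon$ for all $x,x'\in N$ and all $b\notin Z(N)L$.
\end{lemma}

\begin{proof}
If $x_0$ and $x_1$ lie in $x'Q\cap xQb$, then $x_0\inv x_1\in Q^2\cap b\inv Q^2b$. In exponential coordinates the last set is bounded and lies in a slab of width $O(1/\|\Ad(b)\|)$. So the measure in question is $O(1/\|\Ad(b)\|)$.

The map $\mathrm{ad}(\log b)$ is a polynomial in $\Ad(b)$, and the kernel of $\mathrm{ad}$ is the center. So $\{b:\|\Ad(b)\|\le r\}$ is bounded modulo $Z(N)$ for every $r$.
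\end{proof}

\begin{lemma}\label{A2}
Let $K$ be a compact symmetric neighborhood of $e$, let $r\in\bN$, and let $\varepsilon>0$. There is a compactly supported probability measure on $N$ for which, for every $\gamma\in N$, the $r$-exceptional points have measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
Put $P(x)=\log(x\inv\gamma x)$, so that $P(xq)=\Ad(q\inv)P(x)$. Let $x$ be $r$-exceptional. Then $|P(x)|\le C$. Moreover, $P(x)$ has distance at least $c>0$ from the center of $\mathfrak n$. Otherwise $P$ would be almost constant on $xK^r$, whereas $K^5$ is a neighborhood of the compact set $K^4$. The constants do not depend on $\gamma$. So for a basis $\xi_1,\dots,\xi_n$ of $\mathfrak n$, the point $x$ lies in one of the sets
\[
E_i=\{x:|P(x)|\le C,\ |[\xi_i,P(x)]|\ge c'\}.
\]

The function $t\mapsto P(x\exp t\xi_i)$ is a polynomial of degree at most $n$, and its derivative is $-[\xi_i,P(x\exp t\xi_i)]$. Each coordinate has at most $n$ intervals of monotonicity. Therefore $\{t:x\exp t\xi_i\in E_i\}$ has length at most $C'$, uniformly in $x$ and $\gamma$.

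Since $N$ is amenable, for each $T$ there is a compactly supported probability measure $\mu$ that changes by less than $\varepsilon/2n$ in norm under right translation by $\exp t\xi_i$, for $0\le t\le T$ and all $i$. Averaging over $t$ gives $\mu(E_i)\le\varepsilon/2n+C'/T$. Now take $T$ large.
\end{proof}

\end{document}
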